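\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global existence and vanishing porosity for the magma equation]{Global existence and finite-time vanishing of the porosity for the magma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the magma equation with permeability exponent $n>1$ and bulk viscosity exponent $-n\le m\le 1$. On the line we prove that all solutions with positive initial porosity are global if and only if $n+m\ge2$. This gives large-data global existence on the whole physical range of exponents, a problem left open by Simpson, Spiegelman and Weinstein. When $n+m<2$ the porosity reaches zero in finite time for an open set of data. We also show that the effective pressure cannot blow up in any space dimension, and that for $m=1$ all solutions are global in every dimension.
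\end{abstract}

\maketitle

\section{Introduction}

Many models of long dispersive waves contain a mixed third derivative in space and time. The simplest is the Benjamin--Bona--Mahony (BBM) equation \cite{BBM}
\[
u_t+u_x+uu_x-u_{xxt}=0 .
\]
Its dispersive term is linear, and conservation of the $H^1$ norm makes all solutions global. If the terms of highest order are nonlinear, a conserved quantity at the $H^1$ level need not decide the matter. The Camassa--Holm equation \cite{CH}, for example, has both global solutions and breaking waves \cite{CE}.

A model of this kind from geophysics is the magma equation
\begin{equation}\label{magma}
\phi_t+\partial_{x_d}(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0,\qquad x\in\R^d,
\end{equation}
with $\phi>0$ and $\phi\to1$ as $|x|\to\infty$. It describes the buoyant ascent of melt through a viscously deforming rock \cite{Mc,SS,BR}. Here $\phi$ is the scaled porosity, $x_d$ is the height, $\phi^n$ is the permeability and $\phi^{-m}$ is the bulk viscosity of the rock. The physical exponents satisfy $n\ge2$ and $0\le m\le1$, the usual choices being $n\in\{2,3\}$ and $m\in\{0,1\}$. For $d=1$ and $(n,m)=(2,1)$ one obtains the conduit equation \cite{OC}, and for $d=1$ and $n+m=0$ the equation is Hamiltonian \cite{SWR}. Its solitary waves have been studied in one and in several dimensions \cite{SS,BR,WS,SW,ASWY}.

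Equation \eqref{magma} degenerates at $\phi=0$, so the basic question about the Cauchy problem is whether the pores can close in finite time. For $d=1$, Simpson, Spiegelman and Weinstein \cite{SSW} proved local well-posedness, global existence near $\phi=1$, and global existence for large data for a restricted set of exponents. They used the conserved quantity
\[
\mathcal N=\int_\R\Big(\frac12\phi^{-2m}\phi_x^2+V(\phi)\Big)dx,\qquad V''(r)=r^{-n-m},\quad V(1)=V'(1)=0,
\]
which controls $\int_1^{\phi}r^{-m}\sqrt{V(r)}\,dr$. When $n>1$ and $m\le1$, this keeps a large solution away from zero only if
\[
n+3m\ge4 .
\]
The standard models $(n,m)=(3,0)$ and $(2,0)$ do not satisfy this condition. Global existence for a larger range of exponents was conjectured in \cite{SSW}. For $d\ge2$, local well-posedness was proved by Ambrose, Simpson, Wright and Yang \cite{ASWY} when $m=0$, and related models with rough porosity were treated locally in time in \cite{BBK}. We know of no earlier large-data global result for \eqref{magma} when $d\ge2$, and of no earlier proof that a smooth positive solution can become singular.

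Throughout the paper we assume
\begin{equation}\label{range}
n>1,\qquad -n\le m\le1 .
\end{equation}
We show that for $d=1$ all solutions are global if and only if
\[
n+m\ge2 .
\]
This covers every physical pair of exponents, with $(2,0)$ lying exactly on the threshold. Below the threshold, and in particular in the Hamiltonian case, the porosity vanishes in finite time for an open set of data. In every dimension we show that vanishing porosity is the only possible singularity, and that it does not occur when $m=1$. We do not decide whether it occurs when $d\ge2$ and $m<1$.

Our approach on the line resembles the treatment by Chen, Liu and Qiao \cite[Section 4]{CLQ} of a two-component Camassa--Holm system in its BBM-like case. They differentiate the nonlocal form of the equation, couple the resulting equation for the slope with the equation for the density, and work at extremal points in the manner of Constantin and Escher \cite{CE}, in order to bound the slope on each side linearly in time. For \eqref{magma} the corresponding identity is
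\[
\partial_t(\phi^{-m}\phi_x)=1-w ,
\]
where $w$ is the melt flux divided by the permeability. It turns out that $w>0$. The slope therefore grows at most linearly, and at a minimum point of $\phi$ the identity bounds the time integral of $w$. A Riccati inequality in $x$ turns this into a lower bound for $\phi$ when $n+m\ge2$. When $n+m<2$, the same identity shows that a steep front stays steep while it drains, and this forces the porosity to vanish. In higher dimensions we use instead a maximum principle for the hydraulic head, which needs no information on the coefficients inside a horizontal slab. The quantity $\mathcal N$ is not used. Moving fronts of a related degenerate pseudoparabolic equation were studied by formal asymptotics in \cite{KC}.

Section \ref{sec_local} contains the local theory and a continuation criterion. In Section \ref{sec_m1} we bound the pressure in all dimensions and deduce global existence for $m=1$. Section \ref{sec_global} gives global existence on the line for $n+m\ge2$, and Section \ref{sec_vanish} shows that this condition is necessary.

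\section{Local solutions}\label{sec_local}

Fix an integer $s>d/2+1$ and let
\[
\U^s=\{\phi:\ \phi-1\in H^s(\R^d),\ \inf\phi>0\}.
\]
We write $k=n+m$, $a_\pm=\max\{\pm a,0\}$, and $e_d$ for the vertical unit vector.

\begin{definition}
A solution of \eqref{magma} on $[0,T)$ is a map $\phi:[0,T)\to\U^s$ with $\phi-1\in C^1([0,T);H^s)$ which satisfies \eqref{magma} in the sense of distributions.
\end{definition}

In terms of the effective pressure $P=\phi^{-m}\phi_t$, the equation reads
\begin{equation}\label{elliptic}
\phi^mP=\nabla\cdot\big(\phi^n(\nabla P-e_d)\big).
\end{equation}
For each $\phi\in\U^s$ this has a unique solution $P\in H^1$ by the Lax--Milgram theorem. Put
\[
g=G(\phi),\qquad G(r)=\begin{cases} r^{1-m}/(1-m),& m<1,\\ \log r,& m=1.\end{cases}
\]
Then the evolution is given by
\begin{equation}\label{gt}
g_t=P .
\end{equation}

Local existence is essentially known \cite{SSW,ASWY}. We give the argument because we need a continuation criterion which involves no derivatives.

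\begin{theorem}\label{thm_local}
For every $\phi_0\in\U^s$ there is a unique solution of \eqref{magma} with $\phi(0)=\phi_0$ on a maximal interval $[0,T^*)$. It depends continuously on $\phi_0$, and $P\in C([0,T^*);H^{s+1})$. Moreover,
\begin{equation}\label{criterion}
T^*<\infty\quad\Longrightarrow\quad \sup_{t<T^*}\big(\|\phi(t)\|_{L^\infty}+\|1/\phi(t)\|_{L^\infty}\big)=\infty .
\end{equation}
In particular $T^*$ does not depend on $s$.
\end{theorem}

\begin{proof}
Let $L_\phi=\phi^m-\nabla\cdot\phi^n\nabla$. The equation $L_\phi P=f$ can be written as
\begin{equation}\label{nondiv}
(1-\Delta)P=(1-\phi^{m-n})P+n\nabla\log\phi\cdot\nabla P+\phi^{-n}f .
\end{equation}
Multiplication by an element of $H^{s-1}$ is bounded on $H^j$ for $0\le j\le s-1$. Starting from the $H^1$ solution and iterating \eqref{nondiv}, we see that $L_\phi:H^{s+1}\to H^{s-1}$ is an isomorphism. It depends smoothly on $\phi\in\U^s$. Hence \eqref{magma} is the ordinary differential equation
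\[
\phi_t=-\phi^mL_\phi^{-1}\partial_{x_d}(\phi^n)
\]
with a smooth vector field on $\U^s$, and Picard's theorem applies.

Suppose that $T^*<\infty$ and that $\phi$ and $1/\phi$ are bounded. All bounds below are uniform on $[0,T^*)$. Testing \eqref{elliptic} with $P$ gives
\begin{equation}\label{H1}
\|P\|_{H^1}\le C\|\phi-1\|_{L^2},
\end{equation}
so both sides are bounded by Gronwall's inequality. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, applied on unit balls, bounds $P$ in $C^\alpha(\R^d)$ for some $\alpha\in(0,1)$. By \eqref{gt}, $\phi$ is bounded in $C^\alpha$. The interior $C^{1,\alpha}$ estimate for divergence form equations with $C^\alpha$ coefficients \cite[Theorem 8.32]{GT} then bounds $\nabla P$ in $L^\infty$, and \eqref{gt} bounds $\nabla\phi$ in $L^\infty$.

We can now apply Moser's product and composition inequalities to \eqref{nondiv} with $f=-\partial_{x_d}(\phi^n)$. They give
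\[
\|P\|_{H^{s+1}}\le C\big(\|\phi-1\|_{H^s}+\|P\|_{H^s}\big).
\]
The last term is removed by interpolation and \eqref{H1}. Thus $\|\phi_t\|_{H^s}\le C\|\phi-1\|_{H^s}$, and $\phi(t)$ has a limit in $\U^s$ as $t\to T^*$. This contradicts maximality.
\end{proof}

By Sobolev embedding, $\phi(t)\in C^1$ and $P(t)\in C^2$. The functions $\phi-1$, $\nabla\phi$, $P$ and $\nabla P$ tend to zero as $|x|\to\infty$, uniformly on compact subintervals of $[0,T^*)$.

\section{Global solutions when $m=1$}\label{sec_m1}

In this section $d\ge1$ is arbitrary, and constants depend only on $d$, $n$ and $m$.

\begin{theorem}\label{thm_m1}
Let $\phi_0\in\U^s$. Then $P$ is bounded on $[0,T)\times\R^d$ for every finite $T\le T^*$. Moreover:
\begin{enumerate}
\item[(1)] If $m=1$, then $T^*=\infty$.
\item[(2)] If $m<1$ and $T^*<\infty$, then as $t\to T^*$ the function $\phi(t)$ converges uniformly to a bounded continuous function which vanishes at some point.
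\end{enumerate}
\end{theorem}

The first lemma bounds the pressure by the height of the disturbed region, however large or small the porosity is inside that region.

\begin{lemma}\label{lm_slab}
There are $C_1,\mu>0$ with the following property. If $\phi\in\U^s$, $R\ge1$, and $\frac12\le\phi\le2$ for $|x_d|\ge R$, then the solution of \eqref{elliptic} satisfies
\begin{equation}\label{slab}
|P(x)|\le C_1+C_1R\,e^{-\mu(|x_d|-R)_+},\qquad x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
We first find $\rho\ge1$ and $C_0>0$ such that
\begin{equation}\label{half}
|P(x)|\le\frac12\sup_{B_\rho(x)}|P|+C_0\qquad\text{if }\ \tfrac12\le\phi\le2\ \text{ on }B_\rho(x).
\end{equation}
Let $\chi(y)=(e^{-\theta|y-x|}-e^{-\theta\rho})_+$. Testing \eqref{elliptic} with $\chi^2P$ and using Young's inequality, we get
\[
\int\chi^2P^2\le C\int\chi^2+C\int|\nabla\chi|^2P^2 ,
\]
with $C$ independent of $\theta$ and $\rho$. On $B_\rho(x)$ we have $|\nabla\chi|^2\le2\theta^2(\chi^2+e^{-2\theta\rho})$. Fix $\theta>0$ with $4C\theta^2\le1$. For large $\rho$ we have $\chi\ge e^{-\theta}/2$ on $B_1(x)$, and therefore
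\[
\|P\|_{L^2(B_1(x))}\le C+C\rho^{d/2}e^{-\theta\rho}\sup_{B_\rho(x)}|P| .
\]
Local boundedness for uniformly elliptic equations \cite[Theorem 8.17]{GT} gives $|P(x)|\le C(1+\|P\|_{L^2(B_1(x))})$. Taking $\rho$ large yields \eqref{half}.

Let $M=\|P\|_{L^\infty}$ and $M_j=\sup\{|P(x)|:|x_d|\ge R+j\rho\}$. By \eqref{half},
\begin{equation}\label{Mj}
M_{j+1}\le\tfrac12M_j+C_0,\qquad\text{and hence}\qquad M_j\le2^{-j}M+2C_0 .
\end{equation}

Next consider $\Psi=P-x_d$ in the slab $|x_d|\le R'$, where $R'=R+\rho$. It satisfies
\[
\nabla\cdot(\phi^n\nabla\Psi)=\phi^mP .
\]
We have $|\Psi|\le M_1+R'$ on the boundary of the slab. If $d\ge2$, we also have $\limsup|\Psi|\le R'$ as $|x|\to\infty$ within it. Suppose that $\sup\Psi>M_1+R'$. Then the supremum is attained at an interior point, where $\phi^mP=\phi^n\Delta\Psi\le0$. At that point $\Psi\le-x_d\le R'$, which is a contradiction. In the same way $\inf\Psi\ge-M_1-R'$. It follows that
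\[
M\le M_1+2R'\le\tfrac12M+C_0+2R' ,
\]
so $M\le2C_0+4(R+\rho)$. Together with \eqref{Mj} this proves \eqref{slab} with $\mu=(\log2)/\rho$.
\end{proof}

The bound \eqref{slab} is linear in $R$. As a result the disturbed region cannot become infinitely high in finite time.

\begin{lemma}\label{lm_pressure}
There are $\eta,\tau,C_2>0$ with the following property. Let $t_0\in[0,T^*)$ and $R_0\ge1$, and suppose that $|\phi(t_0,x)-1|\le\eta$ for $|x_d|\ge R_0$. Then
\[
\|P(t)\|_{L^\infty}\le C_2R_0\qquad\text{for }t\in[t_0,t_0+\tau]\cap[0,T^*).
\]
\end{lemma}

\begin{proof}
Choose $\omega>0$ so that $|G(r)-G(1)|\le4\omega$ implies $\frac12\le r\le2$. Choose $\eta\in(0,1)$ so that $|r-1|\le\eta$ implies $|G(r)-G(1)|\le\omega$. Set
\[
\tau=\frac{\omega}{C_1},\qquad \Lambda=\frac{C_1}{\mu\omega},\qquad R(t)=R_0e^{\Lambda(t-t_0)} .
\]
The function
\[
\Theta(t)=\sup_{|x_d|\ge R(t)}|g(t,x)-G(1)|
\]
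is continuous, and $\Theta(t_0)\le\omega$. Suppose that $\Theta\le4\omega$ on $[t_0,t]$, where $t\le t_0+\tau$. Then Lemma \ref{lm_slab} applies at each $t'\in[t_0,t]$ with $R=R(t')$. Since $R=\dot R/\Lambda$, equation \eqref{gt} gives, for $|x_d|\ge R(t)$,
\begin{align*}
|g(t,x)-G(1)|&\le\omega+C_1\tau+\frac{C_1}{\Lambda}\int_{t_0}^t\dot R(t')\,e^{-\mu(|x_d|-R(t'))}dt'\\
&\le\omega+C_1\tau+\frac{C_1}{\Lambda\mu}=3\omega .
\end{align*}
By continuity, $\Theta\le3\omega$ on all of $[t_0,t_0+\tau]\cap[0,T^*)$. Lemma \ref{lm_slab} now gives the assertion with $C_2=2C_1e^{\Lambda\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_m1}]
Let $t_0=(T-\tau)_+$. The pressure is bounded on $[0,t_0]$ by Theorem \ref{thm_local}. Since $\phi(t_0,x)\to1$ as $|x|\to\infty$, Lemma \ref{lm_pressure} applies with some $R_0$, and $P$ is bounded on $[t_0,T)$ as well.

Suppose that $T^*<\infty$. By \eqref{gt}, $g$ is bounded and converges uniformly as $t\to T^*$. If $m=1$, then $g=\log\phi$, so $\phi$ and $1/\phi$ are bounded. This contradicts \eqref{criterion} and proves (1). If $m<1$, then $\phi(t)$ converges uniformly to a nonnegative continuous function which tends to $1$ at infinity. By \eqref{criterion} this function has a zero.
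\end{proof}

\section{Global solutions when $d=1$ and $n+m\ge2$}\label{sec_global}

From now on $d=1$. For $\phi_0\in\U^s$ we set
\[
\delta_0=\inf_{x\in\R}\phi_0(x)\in(0,1],\qquad S_0=\sup_{x\in\R}\phi_0(x)^{-m}\phi_0'(x)\ge0 .
\]

\begin{theorem}\label{thm_global}
Let $d=1$ and $k=n+m\ge2$. Then $T^*=\infty$ for every $\phi_0\in\U^s$. For all $t\ge0$ and $x\in\R$,
\begin{align}
\phi(t,x)&\ge\Big[\delta_0^{1-k/2}+(k-1)(S_0+t)\Big]^{-2/(k-2)}&&\text{if }k>2,\label{lower1}\\
\phi(t,x)&\ge\delta_0\exp\big(-(S_0+t)(1+S_0+t)\big)&&\text{if }k=2.\label{lower2}
\end{align}
\end{theorem}

Introduce the melt flux $F$ and its ratio $w$ to the permeability,
\[
w=1-P_x,\qquad F=\phi^nw .
\]
Then \eqref{elliptic} becomes the first order system
\begin{equation}\label{system}
F_x=-\phi^mP,\qquad P_x=1-\phi^{-n}F .
\end{equation}
The next two lemmas hold for all exponents in \eqref{range}.

\begin{lemma}\label{lm_slope}
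For every $\phi\in\U^s$ we have $F>0$, that is, $w>0$ and $P_x<1$. Along a solution,
\begin{equation}\label{slope}
g_x(t,x)+\int_0^tw(t',x)\,dt'=g_x(0,x)+t .
\end{equation}
In particular $g_x(t,x)\le S_0+t$, and
\begin{equation}\label{budget}
\int_0^tw(t',x)\,dt'\le S_0+t\qquad\text{whenever }\phi_x(t,x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $F\to1$ as $|x|\to\infty$. If $F$ were not positive, it would attain a minimum $F(x_0)\le0$. By \eqref{system}, $P(x_0)=0$ and $P_x(x_0)\ge1$. Then $P>0$, and so $F_x<0$, immediately to the right of $x_0$. This is impossible at a minimum.

Differentiating \eqref{gt} in $x$ gives $g_{xt}=1-w$, and \eqref{slope} follows by integration in time.
\end{proof}

To use \eqref{budget} we must compare the rate of decrease of $\phi$ with $w$.

\begin{lemma}\label{lm_riccati}
The function $Q=-P/F$ is $C^1$ in $x$, tends to zero as $|x|\to\infty$, and satisfies
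\begin{equation}\label{riccati}
-\phi_t=\phi^kQw,\qquad Q_x<\phi^{-n}-\phi^mQ^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $-\phi_t=-\phi^mP=\phi^mQF=\phi^kQw$. From \eqref{system},
\[
Q_x=-\frac{P_x}{F}+\frac{PF_x}{F^2}=-\frac1F+\phi^{-n}-\phi^mQ^2 ,
\]
and $F>0$ by Lemma \ref{lm_slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
By Theorem \ref{thm_m1} it suffices to prove \eqref{lower1} and \eqref{lower2} for $t<T^*$. Let $\delta>0$ be the infimum of $\phi$ over $[0,t]\times\R$. We may assume that $\delta<\delta_0$. Then $\delta<1$, so the infimum is attained at some point $(t_1,x_1)$. Since $\phi_x(t_1,x_1)=0$, \eqref{budget} gives
\begin{equation}\label{budget1}
\int_0^{t_1}w(t',x_1)\,dt'\le S_0+t .
\end{equation}

{\bf Case 1.} $k>2$. Fix a time in $[0,t]$. At a positive maximum of $Q$ in $x$, \eqref{riccati} gives $Q^2<\phi^{-k}$. Hence $Q\le\delta^{-k/2}$ on $[0,t]\times\R$, and
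\[
\partial_t(\phi^{1-k})=(k-1)Qw\le(k-1)\delta^{-k/2}w .
\]
Integrating at $x=x_1$ and using \eqref{budget1}, we obtain
\[
\delta^{1-k}\le\delta_0^{1-k}+(k-1)\delta^{-k/2}(S_0+t).
\]
Multiplying by $\delta^{k/2}$ and using $\delta\le\delta_0$ gives \eqref{lower1}.

{\bf Case 2.} $k=2$. Here we also use the upper bound on the slope. Let $Z=\phi Q$. Since $\phi_x=\phi^mg_x$ and $1-n=m-1$, \eqref{riccati} gives
\[
Z_x<\phi^{m-1}\big(1+g_xZ-Z^2\big).
\]
At a positive maximum of $Z$ in $x$ we therefore have $Z^2<1+(S_0+t)Z$. Hence $Z\le1+S_0+t$ on $[0,t]\times\R$, and on this set
\[
-\partial_t\log\phi=Zw\le(1+S_0+t)\,w .
\]
Integrating at $x=x_1$ and using \eqref{budget1} gives \eqref{lower2}.
\end{proof}

\section{Vanishing porosity when $d=1$ and $n+m<2$}\label{sec_vanish}

We now assume $0\le k<2$. Since $n>1$, this implies $m<1$ and
\[
\nu:=\frac{n-m}{1-m}\in(1,2).
\]
We fix a number $N$, depending only on $n$ and $m$, with
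\begin{equation}\label{N}
1<\frac2\nu<N<2 ,
\end{equation}
and we work with $v=\phi^{1-m}$. The data in the next theorem consist of a layer of low porosity with a steep rise above it.

\begin{theorem}\label{thm_vanish}
Let $d=1$ and $0\le n+m<2$. There are positive constants $\eta$, $A$, $\sigma_0$ and $C_*$, depending only on $n$ and $m$, with the following property. Let $\phi_0\in\U^s$ and $v_0=\phi_0^{1-m}$. Suppose that for some $\sigma\in(0,\sigma_0]$ and $b>0$,
\begin{enumerate}
\item[(a)] $\sup\{|\phi_0(x)-1|:\ x\notin(-2,b)\}<\eta$;
\item[(b)] $v_0(x)<|x|^N$ for $-1\le x\le-\sigma$;
\item[(c)] $A<v_0'(x)<2A$ for $-\sigma\le x\le b$.
\end{enumerate}
Then $T^*\le C_*\sigma$, and $\inf_x\phi(t,x)\to0$ as $t\to T^*$.
\end{theorem}

Conditions (a)--(c) define an open subset of $\U^s$. To see that it is not empty, take $\sigma$ small and set $v_0=\frac12\sigma^N+\frac32A(x+\sigma)$ on $[-\sigma,b]$, where $b>0$ is determined by $v_0(b)=1$. This function has a positive extension which satisfies (a) and (b) and has $v_0-1\in C_c^\infty(\R)$. Combining Theorems \ref{thm_global} and \ref{thm_vanish}, we obtain the classification.

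\begin{corollary}
Let $d=1$ and assume \eqref{range}. The solution of \eqref{magma} is global for every $\phi_0\in\U^s$ if and only if $n+m\ge2$.
\end{corollary}

The proof of Theorem \ref{thm_vanish} needs two lemmas on the system \eqref{system} at a fixed time. The first says that a layer of low porosity limits the flux and does not transmit positive pressure upward.

\begin{lemma}\label{lm_layer}
Let $\phi\in\U^s$ and suppose that $|P|\le B$. Let $I=[x-\ell,x]$ with $0<\ell\le1$, and suppose that $\phi\le\phi_*$ on $I$. Then
\begin{align}
\min_IF&\le C\phi_*^n/\ell,\label{layer1}\\
F(x)^2&\le\big(\min_IF\big)^2+C\phi_*^k\big(P(x)_-+\ell\big),\label{layer2}\\
P(x)&\le\max\big\{2h,\ 2^{1-\ell/h}B\big\},\qquad h=C_3\,\phi_*^{(n-m)/2}.\label{layer3}
\end{align}
Here $C$ depends only on $B$, and $C_3$ depends only on $n$ and $m$.
\end{lemma}

\begin{proof}
Since $w=1-P_x>0$, we have $\int_Iw\le1+2B$. This gives \eqref{layer1}. Since $P_x<1$, we have $P\ge P(x)-\ell$ on $I$. As $k\ge0$, it follows that
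\[
(F^2)_y=-2\phi^kPw\le2\phi_*^k\big(P(x)_-+\ell\big)w\qquad\text{for }y\in I .
\]
Integrating from a minimum point of $F$ in $I$ to $x$ gives \eqref{layer2}.

For \eqref{layer3} we show that, if $C_3$ is large enough,
\begin{equation}\label{doubling}
[y-h,y]\subset I\ \text{ and }\ P(y)\ge2h\quad\Longrightarrow\quad P(y-h)\ge2P(y).
\end{equation}
Put $p=P(y)$. Then $P\ge p-h\ge p/2$ on $[y-h,y]$. By \eqref{system} and $F(y)>0$,
\[
F(y-\zeta)\ge\frac p2M(\zeta),\qquad M(\zeta)=\int_{y-\zeta}^y\phi^m,\qquad 0\le\zeta\le h .
\]
Consequently
\[
P(y-h)=p-h+\int_{y-h}^y\phi^{-n}F\ge\frac p2(1+J),\qquad J=\int_0^hM(\zeta)\,\phi(y-\zeta)^{-n}d\zeta .
\]
We claim that $J\ge ch^2\phi_*^{m-n}$ with $c=c(n,m)>0$. If $m\le0$, this follows from $M(\zeta)\ge\zeta\phi_*^m$. If $m>0$, let $q=n/m>1$, so that $J=\int_0^hM(M')^{-q}$. H\"older's inequality gives
\[
h^{q+1}\le J\Big(\int_0^hM^{-1/q}M'\Big)^q=\Big(\frac q{q-1}\Big)^qJ\,M(h)^{q-1}\le\Big(\frac q{q-1}\Big)^qJ\,h^{q-1}\phi_*^{n-m},
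\]
and the claim follows. Choosing $C_3$ with $cC_3^2\ge3$ proves \eqref{doubling}. If $P(x)\ge2h$, we can apply \eqref{doubling} $\lfloor\ell/h\rfloor$ times, and we find $2^{\lfloor\ell/h\rfloor}P(x)\le B$. This proves \eqref{layer3}.
\end{proof}

The second lemma says that if little melt enters a region of ordinary porosity from below, then the pressure at the bottom of that region is negative.

\begin{lemma}\label{lm_suction}
There is $\epsilon_0=\epsilon_0(n,m)>0$ such that, if $\phi\in\U^s$ and $\frac12\le v\le2$ on $[b,b+1]$, then
\[
F(b)+P(b)_-\ge\epsilon_0 .
\]
\end{lemma}

\begin{proof}
Let $Y=F+P_-$ and $\epsilon=Y(b)$. By \eqref{system}, $Y_x\le CY$ almost everywhere on $[b,b+1]$, so $Y\le C\epsilon$ there. Suppose that $\epsilon$ is small. Then $P_x=1-\phi^{-n}F\ge\frac12$ on $[b,b+1]$, and hence $P\ge\frac14-\epsilon\ge\frac18$ on $[b+\frac12,b+1]$. The first equation of \eqref{system} gives $F(b+1)\le C\epsilon-c$ with $c=c(n,m)>0$. For small $\epsilon$ this contradicts $F>0$.
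\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vanish}]
We use $(1-m)t$ as the time variable and still call it $t$. Then
\begin{equation}\label{vt}
v_t=P,\qquad v_{xt}=1-w .
\end{equation}
Below, $C$ denotes constants which depend only on $n$ and $m$, and not on $A$ or $\sigma$. We will choose a constant $c_0>0$, then $A\ge4$, and then $\sigma_0\le\frac14$. Set
\[
K=\frac{2A+2}{c_0},\qquad T=K\sigma .
\]
We assume that the solution exists on $[0,T]$ and derive a contradiction. Together with Theorem \ref{thm_m1}, this will prove the theorem.

Take $\eta$ from Lemma \ref{lm_pressure}, and decrease it so that $|r-1|\le\eta$ implies $|r^{1-m}-1|\le\frac14$. By (a)--(c), $v_0\le\frac54$ on $[-1,\infty)$ and $b\le2/A\le\frac12$. For small $\sigma_0$ we have $T\le1$, and Lemma \ref{lm_pressure} with $R_0=2$ gives
\[
|P|\le B:=2C_2\qquad\text{on }[0,T]\times\R .
\]
We may also assume $BT\le\frac14$. Then, for $0\le t\le T$,
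\begin{equation}\label{rough}
v\le2\ \text{ on }[-1,\infty),\qquad v\ge\tfrac12\ \text{ on }[b,\infty).
\end{equation}

Let $\beta(x)=(x_-)^N$, and consider the set of points at which $v$ has not yet reached this barrier,
\[
E(t)=\big\{x\in[-1,b]:\ v(t',x)>\beta(x)\ \text{ for all }t'\in[0,t]\big\}.
\]
The set $E(t)$ is relatively open in $[-1,b]$ and shrinks as $t$ increases. By (b) and the positivity of $v$,
\[
[0,b]\subset E(t)\subset(-\sigma,b] .
\]
Suppose that, for all $t$ in an interval $[0,t_1]\subset[0,T]$,
\begin{equation}\label{weak}
v_x\ge\tfrac12A\ \text{ on }E(t),\qquad v\le3\beta\ \text{ on }[-1,b]\setminus E(t).
\end{equation}
In Steps 1--4 we show that, for the same values of $t$,
\begin{equation}\label{strong}
v_x\ge\tfrac34A\ \text{ on }E(t),\qquad v\le2\beta\ \text{ on }[-1,b]\setminus E(t),
\end{equation}
and
\begin{equation}\label{drain}
P\le-c_0\ \text{ on }E(t).
\end{equation}

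{\bf Step 1.} \emph{A bound for $w$ on $E(t)$.}
We first check that $E(t)$ is an interval with right endpoint $b$. Otherwise there would be $x<x'\le b$ with $[x,x')\subset E(t)$ and $x'\notin E(t)$. For each $t'\le t$ we have $[x,x')\subset E(t')$, so $v(t',\cdot)-\beta$ is increasing on $[x,x']$ by \eqref{weak}. It is positive at $x$, and hence at $x'$. Thus $x'\in E(t)$, which is a contradiction.

Let $x\in E(t)$, $a=v(t,x)$ and $\ell=\frac14a^{1/N}\le\frac12$. Then $[x-\ell,x]\subset[-1,b]$. Let $y\in[x-\ell,x]$. If $y\in E(t)$, then $v(t,y)\le a$ by monotonicity. If $y\notin E(t)$, we use $y_-\le x_-+\ell\le\frac54a^{1/N}$ to get $v(t,y)\le3\beta(y)\le5a$. So \eqref{layer1} and \eqref{layer2} apply with $\phi_*=(5a)^{1/(1-m)}$. Dividing the resulting bound for $F(t,x)$ by $\phi(t,x)^n$, we obtain $w(t,x)\le C(a^{-1/N}+a^{-\nu/2})$. By \eqref{N} and $a\le2$,
\begin{equation}\label{wbound}
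w\le Cv^{-\nu/2}\qquad\text{on }E(t).
\end{equation}
The right side is integrable at $v=0$ precisely because $n+m<2$.

{\bf Step 2.} \emph{The pressure on $E(t)$.}
On $[-2\sigma,-\sigma]$ we have $v\le12\sigma^N$ by \eqref{weak}. Since $k\ge0$, we have $n/(1-m)\ge\nu/2$, so \eqref{layer1} gives
\[
\min_{[-2\sigma,-\sigma]}F\le C\sigma^{N\nu/2-1}.
\]
We apply \eqref{layer2} on $[-2\sigma,b]$ and then Lemma \ref{lm_suction}, using \eqref{rough} in both. With $p=P(t,b)_-$, this gives
\[
\epsilon_0\le F(t,b)+p\le C_4\sigma^{N\nu/2-1}+C_4\big(p+2/A+2\sigma\big)^{1/2}+p ,
\]
where $C_4=C_4(n,m)$. We now fix $c_0$ so that $2C_4\sqrt{c_0}+2c_0<\epsilon_0/2$. We require
\[
2/A\le c_0,\qquad 2\sigma_0\le c_0,\qquad C_4\sigma_0^{N\nu/2-1}\le\epsilon_0/2,
\]
which is possible by \eqref{N}. Then $p>2c_0$, that is, $P(t,b)<-2c_0$.

For $x\in E(t)$ we have $[x,b]\subset E(t)$. By \eqref{weak} and \eqref{wbound},
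\[
P(t,x)\le P(t,b)+\int_x^bw\,dy\le-2c_0+\frac{2C}A\int_0^2v^{-\nu/2}\,dv .
\]
This proves \eqref{drain} if $A$ is large enough.

{\bf Step 3.} \emph{The slope on $E(t)$.}
If $x\in E(t)$, then $x\in E(t')$ for all $t'\le t$. By \eqref{vt} and \eqref{drain}, $v_t(t',x)\le-c_0$ on $[0,t]$. Hence \eqref{wbound} gives
\[
\int_0^tw(t',x)\,dt'\le\frac C{c_0}\int_0^2v^{-\nu/2}\,dv\le\frac A4
\]
if $A$ is large enough. By \eqref{vt} and (c), $v_x(t,x)\ge\frac34A$. The constant $A$ is now fixed.

{\bf Step 4.} \emph{The porosity outside $E(t)$.}
Let $x\in[-1,b]\setminus E(t)$, so that $x<0$. Let $t_x\in[0,t]$ be the first time at which $v(t_x,x)\le\beta(x)$. We claim that
\begin{equation}\label{short}
t-t_x\le K|x| .
\end{equation}
Suppose first that $x\ge-\sigma$. By (c), \eqref{vt} and $w>0$, we have $v_x\le2A+1$ on $[0,T]\times[-\sigma,0]$. Therefore
\[
v(t_x,0)\le|x|^N+(2A+1)|x|\le(2A+2)|x| .
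\]
The origin belongs to $E(t')$ for all $t'$, so \eqref{drain} gives $0<v(t,0)\le v(t_x,0)-c_0(t-t_x)$. This proves \eqref{short} for $x\ge-\sigma$. If $x<-\sigma$, then $t_x=0=t_{-\sigma}$, and \eqref{short} follows from the case $x=-\sigma$.

Next let $|x|\le\frac12$ and $t'\in[t_x,t]$. Then $x\notin E(t')$, so by Step 1 the interval $[2x,x]$ does not meet $E(t')$. On this interval $v(t',\cdot)\le12|x|^N$ by \eqref{weak}. We can thus apply \eqref{layer3} with
\[
\ell=|x|,\qquad h=C_3\big(12|x|^N\big)^{\nu/2}.
\]
Since $N\nu/2>1$, the right side of \eqref{layer3} is $o(|x|)$ as $x\to0$. Hence there is $r=r(n,m)\in(0,\frac12]$ such that $P(t',x)\le|x|$ if $|x|\le r$. Since $N<2$, we can decrease $r$ so that $Kr^{2-N}\le1$. For $|x|\le r$, \eqref{short} now gives
\[
v(t,x)\le\beta(x)+K|x|^2\le2\beta(x).
\]
For $|x|>r$ we have $v(t,x)\le\beta(x)+BT\le2\beta(x)$, provided that $BK\sigma_0\le r^N$. This is the last condition on $\sigma_0$, and \eqref{strong} is proved.

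{\bf Step 5.} \emph{Conclusion.}
By (c) and the definition of $E(0)$, \eqref{strong} holds at $t=0$. On the compact set $[0,T]\times[-1,b]$ the function $v$ has a minimum $v_{\min}>0$, and $v_x$ is uniformly continuous. Choose $\varepsilon>0$ so that $2B\varepsilon\le v_{\min}$, and so that $v_x$ changes by at most $A/4$ in time $\varepsilon$ on this set.

Suppose that \eqref{strong} holds on $[0,t_0]$, and let $t_0\le t\le\min\{t_0+\varepsilon,T\}$. Since $E(t)\subset E(t_0)$, we have $v_x\ge A/2$ on $E(t)$. If $x\in[-1,b]\setminus E(t)$, then $v(t',x)\le2\beta(x)$ at $t'=\max\{t_0,t_x\}$. In particular $\beta(x)\ge v_{\min}/2$, and so
\[
v(t,x)\le2\beta(x)+B\varepsilon\le3\beta(x).
\]
Thus \eqref{weak} holds up to time $\min\{t_0+\varepsilon,T\}$, and by Steps 1--4 so do \eqref{strong} and \eqref{drain}. After finitely many repetitions, \eqref{drain} holds on $[0,T]$. Since $0\in E(t)$ for all $t$, conditions (b) and (c) give
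\[
v(T,0)\le v_0(0)-c_0T\le\sigma^N+2A\sigma-(2A+2)\sigma<0 .
\]
This contradicts the positivity of $v$.
\end{proof}

\begin{remark}
The arguments of Sections \ref{sec_global} and \ref{sec_vanish} depend on the sign of the flux, for which we have no substitute when $d\ge2$. In that case, for $m<1$, Theorem \ref{thm_m1} reduces global existence to a lower bound on the porosity but does not supply one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASWY} D. M. Ambrose, G. Simpson, J. D. Wright and D. G. Yang, \emph{Existence theory for magma equations in dimension two and higher}, Nonlinearity 31 (2018), 4724--4745.

\bibitem{BBK} M. Bachmayr, S. Boisser\'ee and L. M. Kreusser, \emph{Analysis of nonlinear poroviscoelastic flows with discontinuous porosities}, Nonlinearity 36 (2023).

\bibitem{BR} V. Barcilon and F. M. Richter, \emph{Nonlinear waves in compacting media}, J. Fluid Mech. 164 (1986), 429--448.

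\bibitem{BBM} T. B. Benjamin, J. L. Bona and J. J. Mahony, \emph{Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{CH} R. Camassa and D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{CLQ} R. M. Chen, Y. Liu and Z. Qiao, \emph{Stability of solitary waves and global existence of a generalized two-component Camassa--Holm system}, Comm. Partial Differential Equations 36 (2011), 2162--2188.

\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998), 229--243.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KC} J. R. King and C. M. Cuesta, \emph{Small and waiting time behavior of a Darcy flow model with a dynamic pressure saturation relation}, SIAM J. Appl. Math. 66 (2006), 1482--1511.

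\bibitem{Mc} D. McKenzie, \emph{The generation and compaction of partially molten rock}, J. Petrology 25 (1984), 713--765.

\bibitem{OC} P. Olson and U. Christensen, \emph{Solitary wave propagation in a fluid conduit within a viscous matrix}, J. Geophys. Res. 91 (1986), 6367--6374.

\bibitem{SS} D. R. Scott and D. J. Stevenson, \emph{Magma solitons}, Geophys. Res. Lett. 11 (1984), 1161--1164.

\bibitem{SSW} G. Simpson, M. Spiegelman and M. I. Weinstein, \emph{Degenerate dispersive equations arising in the study of magma dynamics}, Nonlinearity 20 (2007), 21--49.

\bibitem{SW} G. Simpson and M. I. Weinstein, \emph{Asymptotic stability of ascending solitary magma waves}, SIAM J. Math. Anal. 40 (2008), 1337--1391.

\bibitem{SWR} G. Simpson, M. I. Weinstein and P. Rosenau, \emph{On a Hamiltonian PDE arising in magma dynamics}, Discrete Contin. Dyn. Syst. Ser. B 10 (2008), 903--924.

\bibitem{WS} C. Wiggins and M. Spiegelman, \emph{Magma migration and magmatic solitary waves in 3-D}, Geophys. Res. Lett. 22 (1995), 1289--1292.

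\end{thebibliography}

\end{document}
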